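# A short proof of the central limit theorem for generic lattice point counting, in every dimension $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Gorodnik proved a central limit theorem for the number of points of a random unimodular lattice in domains defined by products of linear forms, in dimensions $d\ge9$. We give a short proof that works for all $d\ge3$. It uses no multiple mixing theorem, cumulants, Sobolev norms or cusp truncation. The main step is an elementary inequality showing that functions almost invariant under opposite elementary matrices are almost uncorrelated.

## 1. Introduction

Let $X$ be the space of unimodular lattices in $\mathbb R^d$, with its $\mathrm{SL}_d(\mathbb R)$-invariant probability measure $\mu$. Fix $k\ge2$ and positive integers $d_1,\dots,d_k$ with sum $d$. Write $z=(z_1,\dots,z_k)$ with $z_j\in\mathbb R^{d_j}$. On the set $\mathbb R^d_*$ where all $z_j$ are nonzero, put
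$$
N(z)=\prod_{j=1}^k\|z_j\|^{d_j},\qquad 
\xi(z)=\Big(\frac{z_1}{\|z_1\|},\dots,\frac{z_k}{\|z_k\|}\Big)\in\mathbb S:=\prod_{j=1}^kS^{d_j-1}.
$$
Let $\kappa$ be the product of the surface measures on $\mathbb S$, with counting measure on $S^0$. For $L\in\mathrm{GL}_d(\mathbb R)$, $I\subset(0,\infty)$ and $B\subset\mathbb S$, define
$$
\Omega_T=L^{-1}\{z\in\mathbb R^d_*:\ N(z)\in I,\ \xi(z)\in B,\ \|z_1\|,\dots,\|z_k\|<T\}.
$$
We write $|\cdot|$ for Lebesgue measure in any dimension.

**Theorem.** *Let $d\ge3$ and $k\ge2$. Let $I$ be a bounded Borel set with $|I|>0$, and let $B$ be a Borel set with $\kappa(B)>0$. If $\Lambda$ has law $\mu$, then*
$$
\frac{\#(\Lambda\cap\Omega_T)-|\Omega_T|}{|\Omega_T|^{1/2}}\ \Longrightarrow\ \mathcal N(0,\sigma^2)\qquad(T\to\infty),
$$
*where*
$$
\sigma^2=\frac1{\zeta(d)}\Big(\sum_{p,q\ge1}\frac{|p^dI\cap q^dI|}{p^dq^d\,|I|}\Big)\Big(1+\frac{\kappa(B\cap-B)}{\kappa(B)}\Big)\in[1,\infty).
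$$

### Previous results

Björklund and Gorodnik [BG, Theorem 1.2] proved this for $d\ge9$, with $I$ an interval and $B$ a set with smooth boundary. Their Theorem 1.1, on products of linear forms, is the case $k=d$, $B=\{(1,\dots,1)\}$. The result had been announced for $d\ge4$ in [BG17], but, as [BG] explains, the argument requires $d\ge9$. It approximates $\Omega_T$ by smooth "functional tilings" that depend on $T$, and truncates their Siegel transforms in the cusp. It then bounds cumulants of every order, using exponential mixing of all orders [BEG] and the combinatorics of [BG20]. I know of no other proof.

For a single diagonal matrix, which is the setting relevant to $k=2$, Dolgopyat, Fayad and Vinogradov [DFV, Theorem 2.1] proved a central limit theorem for Siegel transforms of suitably regular functions when $d\ge3$. Das [Da] treated weighted rank-one domains for $d\ge4$ by cumulants. Björklund, Fregoli and Gorodnik [BFG] recently proved, also by cumulants, a rank-two theorem for a different, singular measure on lattices in $\mathbb R^3$.

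### What is new

The main contribution is the proof, which rests on two observations.

1. Counts in two regions separated by a slab in the coordinates $\log(\|z_j\|/\|z_k\|)$ are almost independent (Lemmas 1 and 2). We prove this directly for the exponentials $e^{i\theta S}$ of the counts. These are bounded, so no truncation is needed. Bernstein's block method [Be] then gives the normal limit.
2. In the same coordinates, Rogers' formula shows that counts in different tiles are exactly uncorrelated. It also allows us to discard any set of volume $o(|\Omega_T|)$. One fixed tile therefore suffices, and its smoothing need not depend on $T$.

The proof also gives a stronger statement. It covers $3\le d\le8$ for every $k$, and it needs no regularity of $I$ or $B$. The range $d\ge3$ is optimal for this statement. Indeed, if $d=2$ and $I$ is an interval, then for small fixed $c>0$ each term with $q\le p\le(1+c)q$ is $\gg q^{-2}$, so the series for $\sigma^2$ diverges.

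### Classical facts used

Call $f:\mathbb R^d\to\mathbb R$ *admissible* if it is bounded, Borel and of bounded support. Put
$$
\hat f(\Lambda)=\sum_{z\in\Lambda\setminus\{0\}}f(z),\qquad \tilde f=\hat f-\int_{\mathbb R^d} f .
$$
Both operations commute with composition by elements of $\mathrm{SL}_d(\mathbb R)$. Write $\mathbb E$ for integration against $\mu$. For $d\ge3$ and admissible $f,h$, we use the following facts.

**(S)** *Siegel's formula* [Si]. We have $\mathbb E\hat f=\int f$, and hence $\|\hat f\|_1\le\|f\|_1$.

**(R)** *Rogers' formula* [Ro], in polarized form:
$$
\mathbb E[\tilde f\,\tilde h]=\frac1{\zeta(d)}\sum_{p,q\ge1}\int_{\mathbb R^d}f(pz)\big(h(qz)+h(-qz)\big)\,dz .
$$
By Cauchy–Schwarz, this gives
$$
\|\tilde f\|_2\le C_d\|f\|_2,\qquad C_d^2=2\zeta(d/2)^2/\zeta(d). \tag{1}
$$

**(M)** *Moore's ergodicity theorem* [Mo]. Every closed noncompact subgroup of $\mathrm{SL}_d(\mathbb R)$ acts ergodically on $(X,\mu)$.

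**(I)** *Integrability.* We have $\hat f\in L^p(\mu)$ for $1\le p<d$. This is standard (see [EMM, §3]), and a short proof is recalled in the Appendix. We need only $p=5/2$.

## 2. Opposite elementary matrices

Let $E_{\alpha\beta}$ denote the $d\times d$ matrix units.

**Lemma 1.** *Let $d\ge3$, $\alpha\ne\beta$, $u=\mathrm{Id}+3E_{\alpha\beta}$ and $u'=\mathrm{Id}+3E_{\beta\alpha}$. Let $\varepsilon>0$, and suppose that $\varphi,\psi\in L^2(X;\mathbb C)$ have norm at most $1$ and satisfy*
$$
\|\varphi\circ u-\varphi\|_2\le\varepsilon,\qquad\|\psi\circ u'-\psi\|_2\le\varepsilon .
$$
*Then $|\mathbb E[\varphi\psi]-\mathbb E\varphi\,\mathbb E\psi|\le4\varepsilon^{1/3}$.*

*Proof.* Replace $\varphi$ by $\varphi-\mathbb E\varphi$ and $\psi$ by $\overline{\psi-\mathbb E\psi}$. The hypotheses are preserved, and we must now bound $|\langle\varphi,\psi\rangle|$. Let $\pi(g)F=F\circ g^{-1}$ be the unitary representation on the mean-zero functions in $L^2(X;\mathbb C)$.

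Choose a third index $\gamma$. The matrices
$$
v(x)=\mathrm{Id}+x_1E_{\alpha\gamma}+x_2E_{\beta\gamma}
$$
form a closed subgroup isomorphic to $\mathbb R^2$. By the spectral theorem, there is a unique projection-valued measure $P$ on $\mathbb R^2$ with $\pi(v(x))=\int e^{ix\cdot y}\,dP(y)$. By (M), $P(\{0\})=0$.

Since $u\,v(x)\,u^{-1}=v(x_1+3x_2,x_2)$, uniqueness gives, for every Borel set $W$,
$$
\pi(u)^{-1}P(W)\pi(u)=P(\Theta W),\qquad\text{where }\Theta(y_1,y_2)=(y_1,y_2+3y_1).
$$
Take $W=\{y\ne0:|y_2|\le|y_1|\}$. Points of $\Theta^mW$ have slope in $[3m-1,3m+1]$, so these sets are pairwise disjoint. With $M=\lceil\varepsilon^{-2/3}\rceil$, we get
$$
\sum_{m=0}^{M-1}\|P(W)\pi(u)^m\varphi\|_2^2=\sum_{m=0}^{M-1}\|P(\Theta^mW)\varphi\|_2^2\le1 .
$$
Some term on the left is therefore at most $1/M$. Since $\|\pi(u)^m\varphi-\varphi\|_2\le m\varepsilon$, it follows that
$$
\|P(W)\varphi\|_2\le M^{-1/2}+(M-1)\varepsilon\le2\varepsilon^{1/3}.
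$$

Exchanging $\alpha$ and $\beta$ gives $\|P(W')\psi\|_2\le2\varepsilon^{1/3}$ for $W'=\{y\ne0:|y_1|\le|y_2|\}$. As $W^c\subset W'\cup\{0\}$,
$$
|\langle\varphi,\psi\rangle|\le|\langle P(W)\varphi,\psi\rangle|+|\langle\varphi,P(W^c)\psi\rangle|\le4\varepsilon^{1/3}.\qquad\square
$$

The use of spectral measures for $\mathrm{SL}_2\ltimes\mathbb R^2$ goes back to Kazhdan's work on property (T) [Ka]. Projections onto cones were applied to matrix coefficients by Howe and Tan [HT, Chapter V], and to multiple correlations by Konstantoulas [Ko]. The idea of splitting a configuration so that one part is almost invariant under a unipotent element, used in the next section, also appears in [BEG].

## 3. A central limit theorem for translates of one tile

Put $r=k-1$. For $t\in\mathbb R^r$, set $t_k=0$ and
$$
\lambda_j(t)=t_j-\frac1d\sum_{i=1}^kd_it_i\qquad(1\le j\le k).
$$
Let $a_t$ be the diagonal matrix that multiplies the block $z_j$ by $e^{\lambda_j(t)}$. Since $\sum_jd_j\lambda_j=0$, it lies in $\mathrm{SL}_d(\mathbb R)$ and preserves $N$ and $\xi$. Define
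$$
\tau(z)=\Big(\log\frac{\|z_1\|}{\|z_k\|},\dots,\log\frac{\|z_r\|}{\|z_k\|}\Big)\qquad(z\in\mathbb R^d_*).
$$
Then $\tau(a_tz)=\tau(z)+t$, and $\tau(cz)=\tau(z)$ for every real $c\ne0$.

In this section, $f$ is an admissible function vanishing outside the cone $\mathcal C=\tau^{-1}([0,1)^r)$. For a finite set $Q\subset\mathbb R^r$, put
$$
f_n=f\circ a_{-n},\qquad S(Q)=\sum_{n\in Q}\widetilde{f_n},\qquad s=\|\tilde f\|_2 .
$$
We have $S(Q+t)=S(Q)\circ a_{-t}$, so translating $Q$ does not change the law of $S(Q)$.

The function $f_n$ vanishes unless $\tau\in n+[0,1)^r$. Thus $f_n(pz)f_{n'}(\pm qz)=0$ for distinct $n,n'\in\mathbb Z^r$, and (R) gives
$$
\|S(Q)\|_2^2=s^2\,\#Q\qquad(Q\subset\mathbb Z^r). \tag{2}
$$

**Lemma 2.** *Suppose also that $f$ is smooth. Let $Q,Q'\subset\mathbb R^r$ be finite and nonempty, and suppose that for some $j\le r$ and $w>0$ we have $n'_j-n_j\ge w$ for all $n\in Q$, $n'\in Q'$. Then for $\theta\in[-1,1]$,*
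$$
\big|\mathbb Ee^{i\theta S(Q\cup Q')}-\mathbb Ee^{i\theta S(Q)}\,\mathbb Ee^{i\theta S(Q')}\big|\ll_f(\#Q+\#Q')^{1/6}e^{-w/12}.
$$

*Proof.* After a common translation, we may assume that $n_j\le-w/2$ on $Q$ and $n_j\ge w/2$ on $Q'$. Choose a coordinate index $\alpha$ in block $k$ and a coordinate index $\beta$ in block $j$. Let $u,u'$ be as in Lemma 1. Then
$$
a_{-n}ua_n=\mathrm{Id}+3e^{n_j}E_{\alpha\beta},\qquad a_{-n}u'a_n=\mathrm{Id}+3e^{-n_j}E_{\beta\alpha}.
$$
The flow $b\mapsto\mathrm{Id}+bE_{\alpha\beta}$ preserves volume, and the derivative of $f$ along it is integrable. Hence $\|f\circ(\mathrm{Id}+bE_{\alpha\beta})-f\|_1\ll_f|b|$. For $n\in Q$, this gives
$$
\|f_n\circ u-f_n\|_1=\|f\circ(a_{-n}ua_n)-f\|_1\ll_fe^{-w/2}.
$$

Put $\varphi=e^{i\theta S(Q)}$. By (S) and the inequality $|e^{ix}-e^{iy}|^2\le2|x-y|$,
$$
\|\varphi\circ u-\varphi\|_2^2\le2\,\mathbb E|S(Q)\circ u-S(Q)|\le2\sum_{n\in Q}\|f_n\circ u-f_n\|_1\ll_f\#Q\;e^{-w/2}.
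$$
In the same way, $\psi=e^{i\theta S(Q')}$ satisfies $\|\psi\circ u'-\psi\|_2^2\ll_f\#Q'\,e^{-w/2}$. Now apply Lemma 1. $\square$

**Proposition 3.** *Let $f$ be admissible and vanish outside $\mathcal C$. Let $\Delta\subset\mathbb R^r$ be a nonempty bounded open convex set, and put $Q_R=\mathbb Z^r\cap R\Delta$. Then*
$$
(\#Q_R)^{-1/2}S(Q_R)\Longrightarrow\mathcal N(0,s^2)\qquad(R\to\infty).
$$

*Proof.* **Reduction to smooth $f$.** The open set $\tau^{-1}((0,1)^r)$ has full measure in $\mathcal C$. We can therefore approximate $f$ in $L^2(\mathbb R^d)$ by smooth functions $h$ compactly supported in this set. Apply (2) and (1) to $f-h$. They show that replacing $f$ by $h$ changes the normalized sum by at most $C_d\|f-h\|_2$ in $L^2(\mu)$, uniformly in $R$. The number $s$ also changes by at most this amount. So it suffices to prove convergence of characteristic functions for a fixed smooth $f$.

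**Blocks.** Put $w=\lceil(\log R)^2\rceil$ and $\ell=w^2$. Among the cubes
$$
(\ell+w)m+\{1,\dots,\ell\}^r\qquad(m\in\mathbb Z^r),
$$
let $K_1,\dots,K_J$ be those contained in $Q_R$, and let $U$ be their union. A point of $Q_R\setminus U$ lies in a corridor between cubes or within $O(\ell)$ of the boundary of $R\Delta$. Such points form a proportion $O(w/\ell+\ell/R)=o(1)$ of $Q_R$. Hence
$$
J\ell^r\sim\#Q_R\sim|\Delta|R^r,
$$
and (2) gives $\|S(Q_R)-S(U)\|_2^2=o(\#Q_R)$. It remains to show that, for each fixed $x\in\mathbb R$,
$$
\mathbb Ee^{i\theta S(U)}\to e^{-s^2x^2/2},\qquad\text{where }\theta=x\,(J\ell^r)^{-1/2}.
$$
We take $R$ so large that $|\theta|\le1$.

**Factorization.** Given any family of at least two of the cubes, choose $j$ such that their indices $m_j$ are not all equal. Separate the cubes with least $m_j$ from the others. The two unions satisfy the hypothesis of Lemma 2, so the characteristic function at $\theta$ factors with error $O(R^re^{-w/12})$.

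Starting from $U$, we reach single cubes after $J-1$ such cuts. The errors add, because all factors have modulus at most $1$. Since the $S(K_i)$ have the same law,
$$
\mathbb Ee^{i\theta S(U)}=\big(\mathbb Ee^{i\theta S(K_1)}\big)^J+O(R^{2r}e^{-w/12}). \tag{3}
$$
The error tends to $0$ by the choice of $w$.

**One block.** The variable $S(K_1)$ has mean $0$ and variance $s^2\ell^r$. By (I) and the triangle inequality, $\|S(K_1)\|_{5/2}\le\ell^r\|\tilde f\|_{5/2}\ll\ell^r$. The bound $|e^{iy}-1-iy+y^2/2|\le|y|^{5/2}$ now gives
$$
\mathbb Ee^{i\theta S(K_1)}=1-\frac{s^2x^2}{2J}+O\big((\ell^r/J)^{5/4}\big).
$$
The error is $o(1/J)$, since $\ell^{5r}/J\ll(\ell^6/R)^r\to0$. So the right side of (3) tends to $e^{-s^2x^2/2}$. $\square$

## 4. Proof of the Theorem

**Reduction to $L=\mathrm{Id}$.** Write $L=cL_0$ with $c>0$ and $\det L_0=\pm1$. The map $L_0$ preserves volume. It also preserves $\mu$, because it normalizes $\mathrm{SL}_d(\mathbb R)$ and the invariant probability measure is unique. The set $L_0\Omega_T$ is the domain defined by the data $(\mathrm{Id},\,c^{-d}I,\,B,\,T/c)$, and $\sigma$ is unchanged when $I$ is dilated. We may therefore assume that $L=\mathrm{Id}$.

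**Coordinates.** The map $(\tau,N,\xi):\mathbb R^d_*\to\mathbb R^r\times(0,\infty)\times\mathbb S$ is a bijection, and
$$
\log\|z_j\|=\lambda_j(\tau)+\tfrac1d\log N. \tag{4}
$$
Polar coordinates in each block give $dz=N\prod_jd(\log\|z_j\|)\,d\kappa$. The linear map $(\log\|z_j\|)_j\mapsto(\tau,\log N)$ has determinant $d$. Hence
$$
dz=\tfrac1d\,d\tau\,dN\,d\kappa(\xi). \tag{5}
$$
For a bounded Borel set $A\subset\mathbb R^r$, let
$$
D(A)=\{z\in\mathbb R^d_*:\ \tau(z)\in A,\ N(z)\in I,\ \xi(z)\in B\}.
$$
This set is bounded by (4). By (5), $|D(A)|=V|A|$, where $V=|I|\kappa(B)/d$.

**The tile and its variance.** Let $f$ be the indicator function of $D([0,1)^r)$. By (5) and the scale invariance of $\tau$,
$$
\int f(pz)f(\pm qz)\,dz=\tfrac1d\,|p^{-d}I\cap q^{-d}I|\;\kappa(B\cap\pm B)
=V\,\frac{|p^dI\cap q^dI|}{p^dq^d\,|I|}\cdot\frac{\kappa(B\cap\pm B)}{\kappa(B)} .
$$
Thus (R) gives $s^2=V\sigma^2$. In particular $\sigma<\infty$ by (1), and the terms with $p=q$ show that $\sigma\ge1$.

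**Comparison with $\Omega_T$.** Put $R=\log T$ and
$$
\Delta=\{t\in\mathbb R^r:\lambda_j(t)<1\text{ for }1\le j\le k\}.
$$
This is an open convex set containing $0$. It is bounded, because $\sum_jd_j\lambda_j=0$ and $t_j=\lambda_j(t)-\lambda_k(t)$. Assume that $R\ge1$ and $T^d>\sup I$. By (4),
$$
\Omega_T=\big\{z:\ N\in I,\ \xi\in B,\ \tau\in(R-\tfrac1d\log N)\Delta\big\}.
$$
Write $\ominus$ for symmetric difference. The positive dilates of $\Delta$ are nested, so (5) gives
$$
|\Omega_T\ominus D(R\Delta)|=\frac{\kappa(B)|\Delta|}{d}\int_I\big|(R-\tfrac1d\log y)^r-R^r\big|\,dy
\ll R^{r-1}\int_I(1+|\log y|)^r\,dy.
$$
The last integral is finite since $I$ is bounded, even when $\inf I=0$.

Let $A_R=Q_R+[0,1)^r$. The set $A_R\ominus R\Delta$ lies within bounded distance of the boundary of $R\Delta$, so it has measure $O(R^{r-1})$. Altogether,
$$
|\Omega_T\ominus D(A_R)|=O(R^{r-1})=o(\#Q_R). \tag{6}
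$$
In particular, $|\Omega_T|\sim|D(A_R)|=V\,\#Q_R$.

**Conclusion.** The indicator function of $D(A_R)$ is $\sum_{n\in Q_R}f_n$. Applying (1) to $\mathbf 1_{\Omega_T}-\mathbf 1_{D(A_R)}$ and using (6), we obtain
$$
\mathbb E\Big[\big(\#(\Lambda\cap\Omega_T)-|\Omega_T|-S(Q_R)\big)^2\Big]=o(\#Q_R).
$$
The normalized discrepancy therefore has the same limit law as $(V\,\#Q_R)^{-1/2}S(Q_R)$. By Proposition 3, this law is $\mathcal N(0,s^2/V)=\mathcal N(0,\sigma^2)$. $\blacksquare$

## Appendix: the standard proof of (I)

By reduction theory [BM, Chapter V], every $\Lambda\in X$ has the form $\rho\, b\,\nu\,\mathbb Z^d$. Here $\rho\in\mathrm{SO}(d)$, the matrix $\nu$ is upper unipotent with off-diagonal entries in $[-\frac12,\frac12]$, and $b=\mathrm{diag}(b_1,\dots,b_d)$ is positive, with determinant $1$ and $b_i/b_{i+1}\le2$. In these coordinates, Haar measure is proportional to
$$
\delta(b)\,d\rho\,d\nu\prod_{i<d}d\log(b_i/b_{i+1}),\qquad
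\delta(b)=\prod_{i<j}\frac{b_i}{b_j}=\prod_{i<d}\Big(\frac{b_i}{b_{i+1}}\Big)^{i(d-i)}.
$$
Choosing the integer coordinates of a lattice point from last to first shows that $|\hat f(\Lambda)|\ll_f\prod_i(1+b_i^{-1})$. Since $b_i/b_j\ll1$ for $i<j$, every subset $F\subset\{1,\dots,d\}$ satisfies
$$
\Big(\prod_{i\in F}b_i\Big)^d=\prod_{i\in F,\ j\notin F}\frac{b_i}{b_j}\gg\delta(b).
$$
Hence $|\hat f(\Lambda)|\ll_f\delta(b)^{-1/d}$. For $p<d$, the function $\delta^{1-p/d}$ is integrable against $\prod_i d\log(b_i/b_{i+1})$ on the region where all $b_i/b_{i+1}\le2$. $\square$
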